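\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight bounds for graph reconstruction with maximal independent set queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that adaptive algorithms, whether deterministic or randomised, need $\Theta(\Delta^2\log n)$ maximal independent set queries to reconstruct an $n$-vertex graph of maximum degree $\Delta\le n^{1-\eps}$. The lower bound gains a factor of $\log\Delta$ over a bound of Michel and Scott. The upper bound saves a factor of $\Delta$ for deterministic algorithms and uses only three rounds.

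For larger degrees, we prove that $\Delta^2\log(n/\Delta)$ is the correct order up to a factor of $\log\log\Delta$, but that it is not always the correct order. We also show that randomised non-adaptive algorithms need $\Theta(\min\{n^2,\Delta^2\log n\})$ queries for every $\Delta$. These results answer two questions of Michel and Scott.
\end{abstract}

\section{Introduction}

Suppose that we know the vertex set $V$ of a graph $G$, but can only learn about its edges from an oracle. In a classical version of this problem, the oracle says whether a given set is independent \cite{AC08}. More informative oracles have been studied recently \cite{KOT25,HP26}. We consider the one introduced by Konrad, O'Sullivan, and Traistaru \cite{KOT25}, which answers a query $Q\subs V$ with a maximal independent set of $G[Q]$.
\begin{quote}
How many such queries does it take to find all edges of an $n$-vertex graph of maximum degree $\Delta$?
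\end{quote}
The oracle is adversarial: it may return any maximal independent set, and may base its choice on $G$ and on the queries made so far. An algorithm is \emph{non-adaptive} if it fixes all its queries before seeing any answer, and \emph{adaptive} if it is not required to. A deterministic algorithm must always be correct, while a randomised one may fail with some probability.

\textbf{Randomised algorithms.} Konrad, O'Sullivan, and Traistaru \cite{KOT25} showed that $\cO(\Delta^2\log n)$ random non-adaptive queries suffice with high probability, and that even adaptive algorithms need $\Omega(\Delta^2+\log n)$ queries. Michel and Scott \cite{MS25} strengthened this lower bound as follows. We know of no later improvement.

\begin{theorem}[Michel and Scott]\label{thm:ms}
To reconstruct every graph of maximum degree $\Delta$ with probability at least $1/2$, a randomised adaptive algorithm needs $\Omega(\Delta^2\log(n/\Delta)/\log\Delta)$ queries, and a randomised non-adaptive algorithm needs $\Omega(\Delta^2\log(n/\Delta))$ queries.
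\end{theorem}

They suggested that adaptive algorithms might really be faster. Our main result shows that, for $\Delta\le n^{1-\eps}$, they are not.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be fixed and $1\le\Delta\le n^{1-\eps}$. A randomised adaptive algorithm that reconstructs every graph of maximum degree $\Delta$ with probability at least $1/2$ needs
\[
\Omega(\Delta^2\log n)
\]
queries.
\end{theorem}

As in \cite{MS25}, we use cliques to limit the number of possible answers. A clique of size $\Delta$ can reveal $\log\Delta$ bits per query, which is the source of the loss in Theorem~\ref{thm:ms}. We use about $n/\Delta$ cliques and hide the remaining edges inside a geometric graph. This allows the oracle to reveal only $\cO(1)$ bits per clique on average.

Without the restriction on $\Delta$, we lose only a doubly logarithmic factor.

\begin{theorem}\label{thm:loglog}
Let $16\le\Delta\le n/2$. A randomised adaptive algorithm that reconstructs every graph of maximum degree $\Delta$ with probability at least $1/2$ needs
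\[
\Omega\left(\frac{\Delta^2\log(n/\Delta)}{\log\log\Delta}\right)
\]
queries.
\end{theorem}

It is natural to guess that $\Omega(\Delta^2\log(n/\Delta))$ queries are needed for all $\Delta$. This is false. If $n/\Delta$ tends to infinity sufficiently slowly, then the bound $\Omega(\Delta^2)$ from \cite{KOT25} is tight.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C$ such that, for every positive integer $m$ and all sufficiently large $n$, some randomised adaptive algorithm uses at most $C(n/m)^2$ queries and reconstructs every graph of maximum degree $n/m$ with high probability.
\end{theorem}

Michel and Scott asked whether their bound for non-adaptive algorithms is attained. The next result gives a negative answer. It is tight for every $\Delta$, since we can always query all pairs.

\begin{theorem}\label{thm:nonad}
A randomised non-adaptive algorithm that reconstructs every graph of maximum degree $\Delta$ with probability at least $1/2$ needs $\Omega(\min\{n^2,\Delta^2\log n\})$ queries.
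\end{theorem}

\textbf{Deterministic algorithms.} Here, the best known upper bound was $\cO(\Delta^3\log(n/\Delta))$ \cite{KOT25}. For non-adaptive algorithms this is nearly optimal, as they need $\Omega(\min\{n^2,\Delta^3\log n/\log\Delta\})$ queries \cite{MS25}. Michel and Scott asked whether an adaptive algorithm can use $o(\Delta^3\log(n/\Delta))$ queries. We show that three rounds of queries save a full factor of $\Delta$.

\begin{theorem}\label{thm:det}
Let $1\le\Delta\le n/2$. There is a deterministic algorithm that reconstructs every graph of maximum degree $\Delta$ with $\cO(\Delta^2\log(n/\Delta))$ queries, made in three non-adaptive rounds.
\end{theorem}

So, for $\Delta\le n^{1-\eps}$, the optimal number of queries is $\Theta(\Delta^2\log n)$ as soon as either adaptivity or randomness is allowed.

We prove Theorems~\ref{thm:main} and~\ref{thm:loglog} in Section~\ref{sec:lower}. Sections~\ref{sec:det} and~\ref{sec:dense} contain the algorithms for Theorems~\ref{thm:det} and~\ref{thm:dense}, and Section~\ref{sec:nonad} contains the proof of Theorem~\ref{thm:nonad}. The remaining gaps are discussed in Section~\ref{sec:open}.

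\textbf{Notation.} Maximum degree $\Delta$ always means maximum degree at most $\Delta$, where $\Delta<n$ is known to the algorithm. Logarithms are natural unless a base is given, and $n$ is assumed to be large. We identify a graph with its edge set. If $w$ is a function on pairs of vertices, then $w(u,J)=\sum_{v\in J}w(uv)$.

\section{Lower bounds for adaptive algorithms}\label{sec:lower}

A randomised algorithm is a distribution over deterministic ones. By averaging \cite{Yao77}, it therefore suffices to give a random graph and a rule for the oracle against which every deterministic algorithm with few queries succeeds with probability less than $1/2$.

Throughout this section, let $\Delta\le n/2$ and
\[
k=\lceil\Delta/2\rceil,\qquad m=\lfloor n/(2k)\rfloor\ge n/(4\Delta),\qquad M=\lfloor mk^2/16\rfloor.
\]
Fix $2m$ disjoint sets of $k$ vertices, called \emph{rows}. Let $A$ be the union of $m$ rows and $B$ the union of the others. Our hidden graph $G$ consists of a clique on each row together with a bipartite graph $\Gamma$ between $A$ and $B$ of maximum degree $k$. So $G$ has maximum degree $2k-1\le\Delta$. All other vertices are isolated and will be ignored.

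We will usually choose $\Gamma$ inside a fixed bipartite graph $P$ between $A$ and $B$. Let $\mathcal G(P)$ be the family of subgraphs of $P$ with $M$ edges and maximum degree $k$.

\begin{lemma}\label{lem:count}
If $\rho m\ge1$ and all degrees of $P$ lie between $\rho mk/2$ and $2\rho mk$, then $|\mathcal G(P)|\ge(\rho m)^M$.
\end{lemma}

\begin{proof}
Choose $M$ edges one at a time. At any point, at most $2M/k\le mk/8$ vertices have reached degree $k$, and they meet at most $\rho m^2k^2/4$ edges of $P$. Since $P$ has at least $\rho m^2k^2/2$ edges and $M\le\rho m^2k^2/8$, there are always at least $\rho m^2k^2/8\ge\rho mM$ choices. This gives at least $(\rho mM)^M/M!\ge(\rho m)^M$ graphs.
\end{proof}

\subsection{Small degrees}\label{sec:small}

For $\Delta\le n^{1/2-\eps}$, Theorem~\ref{thm:main} has a very short proof. Label the vertices of each row with $1,\dots,k$, and let $P$ join the vertices of $A$ and $B$ that have equal labels. Given a query $Q$, pick $R\subs[k]$ uniformly at random. Where possible, select from each row of $A$ a vertex of $Q$ with label in $R$, and from each row of $B$ a vertex of $Q$ with label outside $R$. The selected set is independent for every $\Gamma\subs P$, and the oracle extends it to a maximal independent set of $G[Q]$.

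A row with $q$ vertices in $Q$ is missed with probability $2^{-q}$, in which case it offers at most $q+1$ options for the extension. As $2^{-q}\log_2(q+1)\le1/2$, some choice of $R$, depending only on $Q$, leaves at most $2^m$ possible answers. So a deterministic algorithm with $t$ queries is correct for at most $2^{mt}$ graphs. Lemma~\ref{lem:count} with $\rho=1/k$ gives $|\mathcal G(P)|\ge(m/k)^M$, and hence $t=\Omega(\Delta^2\log n)$.

For $\Delta>\sqrt n$ this graph $P$ is too sparse. We will replace labels by vectors, and $R$ by a random direction.

\subsection{A geometric graph}

Fix $0<\eps\le1$ and let $\Delta\le n^{1-\eps}$, so that $m\ge n^\eps/4$. Set $\kappa=\eps/100$ and choose an integer $j$ such that $\sigma=\sqrt{6/j}\le\kappa/16$. Let $\tau=4\sqrt{\kappa/j}$ and $\theta=1/(4j)$. Implicit constants in this subsection and the next may depend on $\eps$. The following graph is in the spirit of the Bollob\'as--Erd\H{o}s construction \cite{BE76}.

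\begin{lemma}\label{lem:vectors}
There are unit vectors $x_v$, for $v\in A\cup B$, such that
\begin{enumerate}[(i)]
\item $\ip{x_u}{x_v}\le\sigma$ for all distinct $u,v$,
\item $\|x_{v_1}+\dots+x_{v_j}\|^2\le8j$ for all distinct $v_1,\dots,v_j$, and
\item the graph $P=\{uv:u\in A,\ v\in B,\ \ip{x_u}{x_v}\ge\tau\}$ satisfies $|\mathcal G(P)|\ge m^{M/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\lceil j\log n\rceil$, and choose the vectors independently and uniformly from $\{\pm D^{-1/2}\}^D$. By Hoeffding's inequality, (i) fails for a given pair with probability at most $e^{-\sigma^2D/2}\le n^{-3}$. A sum $Y$ of $j$ independent random signs satisfies $\ex(e^{Y^2/(4j)})\le\sqrt2$. So (ii) fails for a given tuple with probability at most $2^{D/2}e^{-2D}\le n^{-3j/2}$.

Let $\rho=\pr(\ip{x_u}{x_v}\ge\tau)$. By Stirling's formula, $\rho\ge e^{-\tau^2D-o(D)}=n^{-16\kappa-o(1)}\ge m^{-1/2}$. Each degree of $P$ is binomial with mean $\rho mk\ge m^{1/2}$. By Chernoff's bound and Lemma~\ref{lem:count}, (iii) also holds with high probability.
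\end{proof}

Fix these vectors and this graph $P$. The next lemma will let the oracle enlarge an independent set by trading a few vertices on one side for many on the other. Its proof uses Slepian's inequality \cite{Sle62}: if $(Y_i)$ and $(Y_i')$ are centred Gaussian vectors with unit variances and $\ex(Y_iY_l)\le\ex(Y_i'Y_l')$ for all $i$ and $l$, then $\pr(\max Y_i\ge y)\ge\pr(\max Y_i'\ge y)$ for all $y$.

\begin{lemma}\label{lem:trade}
There is a constant $N_0=N_0(\eps)$ such that the following holds for $N\ge N_0$. Let $w$ be a function on pairs that takes values in $[0,\theta)$ and vanishes outside $P$. Let $J\subs B$ with $|J|\le m$. Let $X_1,\dots,X_r\subs A$ be disjoint sets of size $N$, where $r\ge m/\log^3N$, and suppose that $w(u,J)\le\log^2N$ for all $u\in\bigcup X_i$. Then there are sets $J_0\subs J$ and $T\subs\bigcup X_i$, with at most one vertex of $T$ in each $X_i$, such that
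\[
|T|\ge r/4+4|J_0|\qquad\text{and}\qquad w(u,J\sm J_0)\le1/2\quad\text{for all }u\in T.
\]
The same holds with $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector and let $y=\sqrt{2(1-2\sigma)\log N}$. Define
\[
J_0=\{v\in J:\ip{g}{x_v}>\tau y/2\}.
\]
Then $\ex(|J_0|)\le me^{-\tau^2y^2/8}\le mN^{-\tau^2/8}$. Call $u\in X_i$ \emph{high} if $\ip{g}{x_u}\ge y$, and \emph{bad} if it is high and $w(u,J\sm J_0)>1/2$.

Let $Z_0,\dots,Z_N$ be independent standard Gaussians. By (i) and Slepian's inequality, $X_i$ contains a high vertex with probability at least
\[
\pr\Bigl(\sqrt\sigma Z_0+\sqrt{1-\sigma}\max_{l\ge1}Z_l\ge y\Bigr)\ge\frac12\,\pr\Bigl(\max_{l\ge1}Z_l\ge\sqrt{2(1-\sigma)\log N}\Bigr).
\]
The right-hand side tends to $1/2$ as $N\to\infty$.

Next, we show that bad vertices are rare. Fix $u\in X_i$ and distinct $P$-neighbours $v_1,\dots,v_j\in J$ of $u$, and let $z=(x_{v_1}+\dots+x_{v_j})/j$. Then $\ip{x_u}{z}\ge\tau$, and $\|z\|^2\le8/j$ by (ii). Since $j\tau^2=16\kappa$, this gives
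\[
\Bigl\|x_u-\frac\kappa\tau z\Bigr\|^2\le1-2\kappa+\frac{8\kappa^2}{j\tau^2}=1-\frac{3\kappa}2.
\]
If $u$ is high and no $v_l$ lies in $J_0$, then $\ip{g}{x_u-\kappa z/\tau}\ge(1-\kappa/2)y$. This has probability at most
\[
\exp\left(-\frac{(1-\kappa/2)^2y^2}{2(1-3\kappa/2)}\right)\le N^{-(1+\kappa/2)(1-2\sigma)}\le N^{-1-\kappa/4}.
\]
If $u$ is bad, then the sum of $\prod_lw(uv_l)$ over all sequences of $j$ distinct vertices of $J\sm J_0$ is at least $(1/2-j\theta)^j=4^{-j}$. The corresponding sum over $J$ is at most $(\log N)^{2j}$. So Markov's inequality gives
\[
\pr(u\text{ is bad})\le4^j(\log N)^{2j}N^{-1-\kappa/4}.
\]
Thus, if $N_0$ is large, each $X_i$ contains a high vertex that is not bad with probability at least $1/3$. Form $T$ by taking one such vertex from each $X_i$ that has one. Then
\[
\ex(|T|-4|J_0|)\ge r/3-4mN^{-\tau^2/8}\ge r/4,
\]
and so some choice of $g$ works.
\end{proof}

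\subsection{The oracle}

The oracle maintains weights that serve as a public estimate of where the edges of $\Gamma$ are. When the estimate turns out to be too low, it is doubled, as in Littlestone's Winnow algorithm \cite{Lit88}. We will show that every answer can be described with $\cO(m)$ bits, apart from costs that are paid for by corrections to the weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_0\ge e^{128}$ be as in Lemma~\ref{lem:trade}, and choose $\Gamma\in\mathcal G(P)$ uniformly at random. The oracle keeps a weight function $w$ and a set $F\subs\Gamma$ from one query to the next. Initially, $F$ is empty, and $w$ equals $1/m$ on $P$ and $0$ elsewhere.

To answer a query $Q$, the oracle builds an independent set $I\subs Q$, starting from $I=\varnothing$. A \emph{candidate} is a vertex of $Q$ whose row is disjoint from $I$ and which has no edge of $F$ to $I$. A row is \emph{$N$-open} if it contains at least $N$ candidates $u$ with $w(u,I)\le\log^2N$. Any choice left open below is made by a fixed rule that depends only on $Q$, $I$, $w$, and $F$.

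\emph{First phase.} Repeat the following step for as long as there is a power of two $N\ge N_0$ such that at least $m/\log^3N$ rows on one side are $N$-open. Say that this side is $A$. Apply Lemma~\ref{lem:trade} to $J=I\cap B$ and to $N$ candidates with $w(u,I)\le\log^2N$ from each of these rows. This yields $T$ and $J_0$. Let $T'$ be the set of vertices of $T$ with no $\Gamma$-neighbour in $J\sm J_0$.
\begin{enumerate}[(a)]
\item If $|T'|\ge|T|/2$, replace $I$ by the independent set $(I\sm J_0)\cup T'$.
\item Otherwise, double the weight of every pair between $T$ and $J\sm J_0$. Then \emph{inspect} each pair whose weight is now at least $\theta$: set its weight to $0$, and add it to $F$ if it belongs to $\Gamma$.
\end{enumerate}

\emph{Second phase.} Now keep $I$ fixed, and order the candidates of each row by increasing $w(u,I)$. Go through the rows in turn. From each, select the first candidate, if any, that has no neighbour in $I$ or among the previously selected vertices. Together with $I$, the selected vertices form a maximal independent set of $G[Q]$. Return this set, and set the weight of every pair inside it to $0$.

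Between steps, all weights are less than $\theta$, and all edges of $\Gamma\sm F$ have weight at least $1/m$. In particular, each edge of $\Gamma$ has its positive weight doubled at most $\log_2m$ times. A step of type (b) doubles more than $|T|/2$ edges of $\Gamma\sm F$, and it increases the total weight by at most $|T|/2$. So, over all queries,
\begin{equation}\label{eq:b}
\sum_{\text{steps of type (b)}}|T|/2\le M\log_2m.
\end{equation}
As $|T|\ge m/(4\log^3n)\ge2\log_2m$, there are at most $M$ steps of type (b). The initial total weight is at most $mk^2\le32M$, so \eqref{eq:b} also shows that
\begin{equation}\label{eq:zero}
\text{the total weight that is ever set to $0$ is at most }2M\log_2m.
\end{equation}
A step of type (a) increases $|I|$ by at least $|T|/2-|J_0|\ge|T|/4$, and $|I|\le2m$. In particular, the first phase terminates.

Fix a deterministic algorithm that makes at most $t$ queries. Its whole interaction with the oracle can be replayed, without access to $\Gamma$, from the following four binary strings.
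\begin{enumerate}[1.]
\item The type of each step. This takes at most $2mt+M$ bits.
\item The subset $T'\subs T$ in each step of type (a). This takes at most $8mt$ bits.
\item For each inspected pair, whether it belongs to $\Gamma$. By \eqref{eq:zero}, this string has length at most $8jM\log_2m$, and it contains at most $M$ ones. After padding with zeros, there are at most $(8ej\log_2m)^M$ possibilities.
\item For each row in each second phase, the position $i$ of the selected candidate, with $i=0$ if there is none. We use a prefix-free code that spends at most $2\log_2(i+1)+1$ bits on $i$.
\end{enumerate}
To bound the length of the last string, consider one query. Positions $i<2N_0$ take $\cO(m)$ bits in total. For a selected candidate $u$ in position $i\ge2N_0$, let $N$ be the power of two with $N\le i<2N$. We spend at most $8\log N$ bits on $u$. If $w(u,I)\le\log^2N$, then the row of $u$ is $N$-open. Since the first phase has ended, fewer than $2m/\log^3N$ rows are $N$-open. So these candidates take at most
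\[
\sum_{N=2,4,8,\dots}\frac{16m}{\log^2N}=\cO(m)
\]
bits. If instead $w(u,I)>\log^2N$, then we spend at most $w(u,I)/16$ bits on $u$. The pairs between $u$ and $I$ then have their weight set to $0$, and different vertices $u$ use different pairs. By \eqref{eq:zero}, these candidates take at most $(M\log_2m)/8$ bits over all queries.

The four strings determine the output of the algorithm. Hence, the number of graphs $\Gamma$ for which it is correct is at most
\[
2^{\cO(mt)}\cdot2^M\cdot(8ej\log_2m)^M\cdot m^{M/8}\le2^{\cO(mt)}m^{M/4}.
\]
Since $|\mathcal G(P)|\ge m^{M/2}$, a success probability of at least $1/2$ forces $mt=\Omega(M\log m)$. So $t=\Omega(k^2\log m)=\Omega(\Delta^2\log n)$.
\end{proof}

\subsection{Arbitrary degrees}

For the remaining degrees, we let $\Gamma$ be a binomial random graph. We show that the oracle can then almost always choose among the first $\cO(\log^2k)$ queried vertices of each row.

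\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
By Section~\ref{sec:small}, we may assume that $\Delta\ge n^{1/3}$. Include each pair between $A$ and $B$ in $\Gamma$ independently with probability $1/(4m)$. With high probability, $\Gamma$ has maximum degree $k$ and at least $mk^2/8$ edges.

Let $s=\lceil4\log^2k\rceil$. A \emph{configuration} assigns to some of the rows an ordered list of $s$ distinct vertices of that row. There are at most $(k^s+1)^{2m}\le k^{3sm}$ configurations. Given one, let $T_i$ consist of the $i$th vertices of the lists in $B$. Say that $T_i$ \emph{covers} a list in $A$ if every vertex of that list has a neighbour in $T_i$. These events are independent, and each has probability at most $4^{-s}$. So the probability that each of $T_1,\dots,T_s$ covers at least $m/\log k$ lists is at most
\[
\bigl(2^m4^{-sm/\log k}\bigr)^s\le\bigl(2^mk^{-5m}\bigr)^s.
\]
By the union bound, with high probability every configuration has a set $T_i$ that covers fewer than $m/\log k$ lists.

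Suppose that $\Gamma$ has these properties. Given a query $Q$, list the first $s$ vertices of $Q$ in each row that has this many. The oracle takes a set $T_i$ as above, adds from each uncovered list in $A$ a vertex with no neighbour in $T_i$, and extends the result to a maximal independent set. With fewer than $m/\log k$ exceptions, each row contributes either nothing or one of its first $s$ vertices in $Q$. So the number of possible answers to $Q$ is at most
\[
(s+2)^{2m}k^{m/\log k}=e^{\cO(m\log\log k)}.
\]
Each graph with at least $mk^2/8$ edges occurs with probability at most $(4m)^{-mk^2/8}$. Hence, a deterministic algorithm with $t$ queries succeeds with probability at most
\[
o(1)+e^{\cO(tm\log\log k)}(4m)^{-mk^2/8}.
\]
As $4m\ge n/\Delta$, the result follows.
\end{proof}

\section{Deterministic adaptive algorithms}\label{sec:det}

In this section and the next, $H$ denotes the graph of all pairs that have not yet appeared together in an answer. So $G\subs H$, and $H$ only loses edges over time. Both algorithms aim to make the degrees of $H$ small, because it is then easy to finish.

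\begin{lemma}\label{lem:finish}
If $H$ has maximum degree $d$, then $2d^2$ further non-adaptive queries determine $G$.
\end{lemma}

\begin{proof}
Greedily partition $H$ into at most $2d^2$ induced matchings, and query the vertex set of each. A pair of the matching is a non-edge of $G$ if and only if both of its vertices are returned.
\end{proof}

Our first round bounds the out-degrees in some orientation of $H$, and our second round bounds the in-degrees. The idea of first allowing a few false candidates comes from two-stage group testing \cite{DGV05,INR10}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
A \emph{triple} $(v,W,U)$ consists of a vertex $v$ and disjoint sets $W,U\subs V\sm\{v\}$ with $|W|\le\Delta$ and $|U|=\Delta$. There are at most $(en/\Delta)^{3\Delta}$ triples. Let $p=1/(8\Delta)$, and let $R$ be a random set that contains each vertex independently with probability $p$. Choose $t=\cO(\Delta^2\log(n/\Delta))$ such that $(en/\Delta)^{3\Delta}e^{-pt/32}<1$.

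\emph{First round.} Define the \emph{score} of $R$ for a triple by
\[
\xi=\begin{cases}|R\cap U|&\text{if }v\in R\text{ and }R\cap W=\varnothing,\\-|R\cap U|&\text{if }v\in R\text{ and }R\cap W\ne\varnothing,\\0&\text{if }v\notin R.\end{cases}
\]
Since $\pr(R\cap W\ne\varnothing)\le1/8$, we have
\[
\ex(2^{-\xi})\le1-p+p\left(\tfrac78e^{-1/16}+\tfrac18e^{1/8}\right)\le1-p/32.
\]
So the total score of $t$ independent copies of $R$ is non-positive with probability at most $e^{-pt/32}$. By the union bound, there is a list $\cR$ of $t$ sets whose total score is positive for every triple. We query these sets.

Say that $v$ \emph{blocks} a non-neighbour $u$ if at least half of the sets in $\cR$ that contain $u$ and $v$ meet $N_G(v)$. If $v$ blocked a set $U$ of $\Delta$ vertices, then $(v,N_G(v),U)$ would have non-positive total score. So $v$ blocks fewer than $\Delta$ vertices. If $u$ and $v$ are non-adjacent and neither blocks the other, then both are isolated in $G[R]$ for some $R\in\cR$, and so $uv\notin H$. It follows that $H$ has an orientation with all out-degrees at most $2\Delta$. The algorithm fixes any such orientation.

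\emph{Second round.} Call a vertex of $R$ a \emph{centre} if it has no out-neighbour in $R$, and a \emph{leaf} if it has exactly one out-neighbour in $R$ and this is a centre. Let $Q(R)$ be the set of centres and leaves. Every edge of $H[Q(R)]$ joins a leaf to its centre.

Consider a triple in which $U$ consists of in-neighbours of $v$. Say that $R$ \emph{serves} this triple if $v$ is a centre, $R\cap W=\varnothing$, and some vertex of $U$ is a leaf. This happens if, for some $u\in U$, the set $R$ contains $u$ and $v$ but no other vertex of $U$, of $W$, or of the out-neighbourhoods of $u$ and $v$. These $\Delta$ events are disjoint, so $R$ serves the triple with probability at least $\Delta p^2(1-6\Delta p)=p/32$. Hence, there are $t$ sets that together serve all such triples. We query $Q(R)$ for each of these sets $R$.

If $R$ serves $(v,N_G(v),U)$, then $v$ and some $u\in U$ are both isolated in $G[Q(R)]$, and so $uv$ is removed from $H$. Thus, every vertex $v$ is left with fewer than $\Delta$ in-neighbours outside $N_G(v)$. So $H$ now has maximum degree $4\Delta$, and Lemma~\ref{lem:finish} provides the third round.
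\end{proof}

\section{Dense graphs}\label{sec:dense}

We now prove Theorem~\ref{thm:dense}. A typical query of our algorithm consists of $\Theta(m)$ large cliques, chosen so that every answer meets all of them and removes new pairs from $H$. The main work is to ensure that these pairs are spread evenly. We may assume that $m$ is larger than a suitable absolute constant, since otherwise we can query all pairs.

For a graph $G$ and $X,Y\subs V$, let $e_G(X,Y)$ count the ordered pairs in $X\times Y$ that form an edge, and let $d_G(X,Y)=e_G(X,Y)/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\delta$-regular} if
\[
\bigl|e_G(X',Y')-d_G(X,Y)|X'||Y'|\bigr|\le\delta|X||Y|\quad\text{for all }X'\subs X\text{ and }Y'\subs Y.
\]
We use the following standard form of Szemer\'edi's regularity lemma \cite{Sze78}. Given two graphs on $V$, any partition of $V$ into $K_0$ parts can be refined into at most $K(\delta,K_0)$ \emph{cells} so that all but $\delta n^2$ ordered pairs of vertices lie in pairs of cells that are $\delta$-regular in both graphs. We also need a version of the counting lemma.

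\begin{lemma}\label{lem:counting}
Consider at most $s$ disjoint sets, any two of which form a $\delta$-regular pair in both $G$ and $H$. Independently choose a uniformly random tuple of at most $s$ vertices from each set, conditioned on an event of probability at least $1/s$ that concerns only this tuple. For each pair of vertices from different tuples, record whether it lies in $G$, in $H\sm G$, or in neither. Up to total variation distance $\cO_s(\delta)$, these outcomes are independent, with the respective probabilities $d_G$, $d_H-d_G$, and $1-d_H$.
\end{lemma}

\begin{proof}
Up to normalisation, the probability of a given outcome is the expectation of a product of indicators, one for each tuple and one for each pair. Replace the indicators of the pairs by the corresponding densities, one at a time. When we treat $uv$ and fix all other vertices, the remaining factors have the form $a(u)b(v)$ with $a$ and $b$ taking values in $[0,1]$. So each replacement changes the expectation by at most $2\delta$.
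\end{proof}

The algorithm begins by splitting $V$ into $m^2$ almost equal \emph{blocks} and querying all pairs inside each block. It also queries each pair of $V$ independently with probability $1/m^2$. Let $G_0$ consist of the edges of $G$ in this sample. By Chernoff's bound, with high probability this takes $\cO(n^2/m^2)$ queries, and all $X,Y\subs V$ satisfy
\begin{equation}\label{eq:sample}
\begin{aligned}
m^2e_{G_0}(X,Y)&=e_G(X,Y)+o(n^2),\\
m^2\bigl(|X||Y|-e_H(X,Y)\bigr)&\ge|X||Y|-e_G(X,Y)-o(n^2).
\end{aligned}
\end{equation}
We assume this from now on. Define
\[
f_\beta(X,Y)=e_H(X,Y)-10m^2e_{G_0}(X,Y)-\beta|X||Y|,
\]
and call $H$ \emph{$(\beta,\eps)$-sparse} if $f_\beta(X,Y)\le\eps n^2$ for all $X$ and $Y$. This property is preserved when $H$ loses edges.

\begin{lemma}\label{lem:step}
There is an absolute constant $c>0$ such that, for every $\eps>0$, the following holds for some $\eps'=\eps'(m,\eps)\in(0,\eps]$ and all large $n$. Let $1/m\le\alpha\le1$ and $\beta\ge\alpha/2$, and let $H$ be $(\alpha,\eps')$-sparse. Let $(X,Y)$ be a random pair of sets, with known distribution, such that $\ex(f_\beta(X,Y))\ge\eps n^2$. Write $\mu=\ex(|X||Y|)/n^2$, so that $\mu\ge\eps$. Then the algorithm can make a random query that, with probability at least $1/2$, either
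\begin{enumerate}[(a)]
\item removes at least $m^2/2$ edges from $H$, or
\item removes, possibly among others, a set $S$ of at most $m^2$ edges of $H$ with $\ex(e_S(X,Y))\ge cm^2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $L$ large in terms of $m$ and $\eps$, then $\delta$ small in terms of $L$, and finally $\eps'$ small in terms of all of these. Let $\omega(u,v)=\pr(u\in X,v\in Y)$. By sampling $L$ copies of $(X,Y)$, we find an average $\omega'$ of $L$ indicator functions of product sets with $\sum_{u,v}|\omega-\omega'|\le L^{-1/2}n^2$.

Apply the regularity lemma to $H$ and $G_0$ with parameter $\delta/(3m^2)$. We start from a partition into parts of size at most $\delta n$ that refines the blocks and the $2L$ sampled sets. So $\omega'$ is constant on each ordered pair of cells, and $G$ is known inside each cell. If $K$ is the bound on the number of cells, call a cell \emph{large} if it has at least $\delta n/K$ vertices. For a pair of cells, write $h=d_H$ and $g=m^2d_{G_0}$. By \eqref{eq:sample}, a regular pair of large cells is $\delta$-regular in both $G$ and $H$, and it has $d_G=g+o(1)$.

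Call a regular pair of distinct large cells \emph{typical} if the average of $|\omega-\omega'|$ over it is at most $L^{-1/4}$ in both orders. All but $3L^{-1/4}n^2$ ordered pairs of vertices lie in typical pairs. A typical pair is \emph{good} if $g\le1/2$, and \emph{active} if $h\ge10g+\alpha/4$. Note that active pairs are good.

In the following sums over ordered pairs of vertices, $g$ and $h$ refer to the pair of cells containing them. Replacing $\omega$ by $\omega'$ changes $\ex(f_\beta(X,Y))$ by at most $11m^2L^{-1/2}n^2$, and atypical pairs then contribute at most $3L^{-1/4}n^2$. So $\sum_{\text{typical}}\omega'\cdot(h-10g-\alpha/2)\ge0$. Since $H$ is $(\alpha,\eps')$-sparse, every typical pair has $h-10g\le2\alpha$. Therefore,
\begin{equation}\label{eq:active}
\sum_{\text{active}}\omega'\ge\frac18\sum_{\text{typical}}\omega'\ge\frac{\mu n^2}{10}.
\end{equation}

Let $\ell=m^2$ and $k=\lceil1.3^\ell\rceil$. By Ramsey's theorem, there is $c_m>0$ such that, in each large cell, a random $k\ell$-tuple forms an independent set of $G$ with probability at least $c_m$, or forms a clique of $G$ with probability at least $c_m$. In the two cases below, we sample tuples subject to conditions that the algorithm can check. By Lemma~\ref{lem:counting}, the probability of these conditions will be bounded below in terms of $m$ alone.

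\emph{Case 1: some active pair $(C,C')$ has independent sets with probability at least $c_m$ in $C'$.} Choose distinct $u_1,\dots,u_k\in C$ and disjoint sets $S_1,\dots,S_k\subs C'$ of size $\ell$ uniformly at random, subject to two conditions. The set $\bigcup S_i$ must be independent in $G$, and the $H$-neighbourhood of each $u_i$ in this set must be exactly $S_i$. Here, $h\ge1/(4m)$, and $1-h\ge1/(2m^2)$ by \eqref{eq:sample}.

By Lemma~\ref{lem:counting}, up to a negligible error, the pairs between $u_i$ and $S_i$ are edges of $G$ independently with probability at most $1/10$. We have $(1-0.9^\ell)^k+k2^\ell10^{-\ell/2}\le1/4$. So, with probability at least $1/2$, some $u_i$ has no neighbour in $S_i$, and every $u_i$ has at most $\ell/2$ neighbours in $S_i$. Query all the chosen vertices. By maximality, the answer contains some $u_i$. It also contains all non-neighbours of $u_i$ in $S_i$, since these are isolated in the query. This gives (a).

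\emph{Case 2: every cell in an active pair has cliques with probability at least $c_m$.} Let $b=\lfloor m/20\rfloor$, and let $C_1,\dots,C_b$ be the cells of $b$ independent random vertices. Call $(i,i')$ \emph{useful} if $(C_i,C_{i'})$ is active and both of these cells form good pairs with each of the other $b-2$ cells. As $G$ has maximum degree $n/m$, for each large cell at most $3n/m$ vertices lie in cells with which it has $g>1/2$. So \eqref{eq:active} implies that
\[
\ex\Bigl(\sum_{(i,i')\text{ useful}}\omega'(C_i,C_{i'})\Bigr)\ge b(b-1)\left(\frac\mu{10}\Bigl(1-\frac{6b}m\Bigr)-6bL^{-1/4}\right)\ge\frac{b(b-1)\mu}{20}.
\]
Fix cells that attain this bound, and keep only those that occur in a useful pair. Any two remaining cells form a good pair. Choose cliques $Q_i\subs C_i$ of size $k$ uniformly at random, subject to $H$ being complete between $Q_i$ and $Q_{i'}$ whenever $(i,i')$ is useful. Query $\bigcup Q_i$.

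By Lemma~\ref{lem:counting}, up to a negligible error, the pairs between different cliques are edges of $G$ independently with probability at most $1/2$. We have $b(k+1)^b(1-2^{-b})^k\le1/8$. So, with probability at least $3/4$, no $Q_i$ is dominated by a set that has at most one vertex in each of the other cliques. In that case, the answer meets every $Q_i$. Moreover, Markov's inequality shows that $|\omega-\omega'|\le L^{-1/8}$ on all pairs between different cliques with probability at least $3/4$. Here we use that the probability of our conditions is bounded below independently of $L$.

If both events occur, then the answer removes an edge of $H$ between $Q_i$ and $Q_{i'}$ for each useful $(i,i')$. The set $S$ of these edges has $\ex(e_S(X,Y))\ge b(b-1)(\mu/20-L^{-1/8})\ge cm^2\mu$. This gives (b).
\end{proof}

To choose the distribution of $(X,Y)$, we use the multiplicative weights method \cite{AHK12}.

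\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $s=\lfloor\log_2m\rfloor$ and $\eps_s=m^{-3}$. For $i=s-1,\dots,0$, let $\eps_i=\eps'(m,\eps_{i+1}/3)$. Trivially, $H$ is $(1,\eps_0)$-sparse. In stage $i$, we turn a $(2^{-i},\eps_i)$-sparse graph $H$ into a $(2^{-i-1},\eps_{i+1})$-sparse one. Consider the potential
\[
\Phi=\sqrt n\log\sum_{X,Y\subs V}e^{f_\beta(X,Y)/\sqrt n},
\]
and let $(X,Y)$ be chosen with probability proportional to its term in this sum. This distribution has entropy at most $n\log4$, and so
\[
\max f_\beta\le\Phi\le\ex(f_\beta(X,Y))+2n^{3/2}.
\]
Start the stage with $\beta=2^{-i}$, so that $\Phi\le\eps_{i+1}n^2/2$. Let $\gamma=cm^2/(2n^2)$, and repeat the following until $\beta\le2^{-i-1}$.
\begin{itemize}
\item If $\Phi\le\eps_{i+1}n^2/2$, decrease $\beta$ by $\gamma$. This increases $\Phi$ by at most $cm^2/2$.
\item Otherwise, $\ex(f_\beta(X,Y))\ge\eps_{i+1}n^2/3$. Make the query from Lemma~\ref{lem:step} with $\alpha=2^{-i}$. If outcome (b) occurs, decrease $\beta$ by $\gamma$.
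\end{itemize}
In outcome (b), removing $S$ and decreasing $\beta$ changes each $f_\beta(X,Y)$ by $\cO(m^2)$, and the expected change is at most $-cm^2\mu/2$. So $\Phi$ changes by at most $-cm^2\mu/2+\cO(m^4/\sqrt n)<0$. Removing any other edges only decreases $\Phi$. Thus, $\Phi\le\eps_{i+1}n^2$ throughout the stage, and at its end $H$ is $(2^{-i-1},\eps_{i+1})$-sparse.

Over all stages, outcome (b) occurs at most $1/\gamma+s=\cO(n^2/m^2)$ times, and outcome (a) occurs at most $n^2/m^2$ times. Each query has one of these outcomes with probability at least $1/2$, whatever happened before. So, with high probability, all stages together use $\cO(n^2/m^2)$ queries.

Now $H$ is $(2/m,m^{-3})$-sparse. If $X$ is the set of vertices of degree more than $13n/m$ in $H$, then
\[
13|X|n/m\le e_H(X,V)\le12|X|n/m+2n^2/m^3,
\]
and so $|X|\le2n/m^2$. We query all pairs that meet $X$ and apply Lemma~\ref{lem:finish} to $V\sm X$. This takes another $\cO(n^2/m^2)$ queries.
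\end{proof}

\section{Randomised non-adaptive algorithms}\label{sec:nonad}

As in \cite{MS25}, we use a random set $W$ that makes every query meeting it useless. Instead of counting answers, we look for pairs about which nothing is revealed. For this, we adapt the method of disguised items from group testing \cite{Ald19,CGHL21}, and in particular its form in \cite{BPS22}. We use Harris's inequality \cite{Har60}, which says that increasing events in a product of two-point probability spaces are positively correlated.

\begin{proof}[Proof of Theorem~\ref{thm:nonad}]
By Theorem~\ref{thm:ms} and monotonicity, we may assume that $n^{0.99}\le\Delta\le n/\sqrt{\log n}$. Let $c>0$ be a small constant, and fix a list of $t\le c\Delta^2\log n\le cn^2$ queries.

Let $p=\Delta/(4n)$. Independently, put each vertex into $U$ with probability $p$, into $W$ with probability $p$, and otherwise into neither. Join all of $U$ to all of $W$, and make each pair in $U$ an edge independently with probability $1/2$. With high probability, this graph has maximum degree $\Delta$. The oracle answers $Q$ with $Q\sm U$ if $Q$ meets $W$, and otherwise with the lexicographically first maximal independent set.

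Call a pair in $U$ \emph{hidden} if every query containing it meets $W$. Given $U$ and $W$, the answers do not depend on which hidden pairs are edges. So, if there are two hidden pairs, the algorithm succeeds with probability at most $1/4$. We show that two such pairs exist with high probability.

Let $L=n^{0.02}$. With high probability, all queries with more than $L$ vertices meet $W$, so we discard them. At most $tL/n^{1.5}\le n^{0.52}$ vertices lie in more than $n^{1.5}$ of the remaining queries. Delete these vertices from all queries, and let $\cQ$ be the resulting list. There are at least $n^2/3$ pairs $e$ of undeleted vertices that are not themselves members of $\cQ$. For these pairs, define
\[
\phi(e)=-\sum_{Q\in\cQ,\ Q\supseteq e}\log\bigl(1-\exp(-p(|Q|-2))\bigr)\qquad\text{and}\qquad\Lambda(e)=e\cup\bigcup_{Q\in\cQ,\ Q\supseteq e}Q.
\]
The function $-y^2\log(1-\exp(-y))$ is bounded for $y>0$, so $\sum_e\phi(e)=\cO(t/p^2)=\cO(cn^2\log n)$. Also, $\sum_e|\Lambda(e)|\le n^2+tL^3\le2n^{2.06}$. Hence, if $c$ is small, at least $n^2/4$ pairs satisfy $\phi(e)\le0.1\log n$ and $|\Lambda(e)|\le n^{0.07}$. Each vertex lies in $\Lambda(e)$ for at most $n+n^{1.5}L^2\le2n^{1.54}$ pairs $e$. So we can greedily select at least $n^{0.3}$ of these pairs whose sets $\Lambda(e)$ are disjoint.

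For each selected pair $e$, consider the event that $e\subs U$ and that every member of $\cQ$ containing $e$ meets $W$. By Harris's inequality, this has probability at least $p^2\exp(-\phi(e))\ge n^{-0.2}$. These events are independent, so with high probability at least two of them occur.
\end{proof}

\section{Open problems}\label{sec:open}

For adaptive algorithms, we have found the correct order when $\Delta\le n^{1-\eps}$ and, in the randomised case, when $n/\Delta$ grows sufficiently slowly. In between, Theorems~\ref{thm:loglog} and~\ref{thm:det} leave a gap of at most $\cO(\log\log\Delta)$.

\begin{problem}
Determine the optimal number of adaptive queries, up to a constant factor, for all $\Delta=n^{1-o(1)}$.
\end{problem}

We have not improved the bounds for deterministic non-adaptive algorithms, where the gap of $\log\Delta$ is tied to cover-free families \cite{MS25}. One round forces a nearly cubic dependence on $\Delta$, while three rounds allow a quadratic one.

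\begin{problem}
Is there a deterministic algorithm that uses $\cO(\Delta^2\log n)$ queries in two rounds?
\end{problem}

Finally, the oracles in Section~\ref{sec:small} and in the proof of Theorem~\ref{thm:loglog} choose their answer from $G$ and the current query alone. The oracle in the proof of Theorem~\ref{thm:main} also uses the earlier queries.

\begin{problem}
Does Theorem~\ref{thm:main} hold for $\sqrt n\le\Delta\le n^{1-\eps}$ if the oracle must fix its answers to all possible queries in advance?
\end{problem}

\end{document}
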